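\documentclass[final,twocolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}
\title{Testing single-photon wave packets by cascaded Hong-Ou-Mandel interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many pulses from a lossy single-photon source are needed to detect a mode mismatch $\eps$ with a coherent reference pulse. When photons are measured one at a time, the cost is of order $\eps^{-2}$ at best, whatever the reference amplitude. A fixed cascade of $m$ beam splitters, fed with $m$ source pulses, cancels the multiphoton background of the reference through order $m$ at any loss and lowers the cost to $\eps^{-1-1/m}$. We prove that such cascades are optimal, in both the mismatch and the efficiency and up to a factor depending only on $m$, among all spectrally flat linear-optics measurements on $m$ pulses with coherent references, photon counting and feed-forward.
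\end{abstract}

\section{Introduction}

Photonic quantum processors rely on interference between independently generated photons \cite{Knill2001}, and every departure of a photon from its intended mode becomes an error. As sources improve, the departures to be detected get smaller. The duration of a test is then governed by how its cost grows when the mismatch tends to zero.

A laser pulse is a convenient standard for such a test, since its mode can be measured classically and shared between many sources. The overlap $T$ of a photon with this mode is usually read from the Hong-Ou-Mandel dip \cite{Hong1987}. Kolenderski and Banaszek \cite{KB2008} gave the multimode theory of this measurement for a source with emission probability $p$ and detectors with efficiency $\eta$, and optimized the amplitude of the reference. Two-photon terms of the reference produce coincidences even at $T=1$. A small mismatch must therefore be resolved against a background, and weakening the reference removes the signal as well.

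Our aim is to optimize the entire measurement. Consider the task of deciding between $T=1$ and $T\le1-\eps$, with error probability at most $1/3$ in either case, for a known overall efficiency $q=\eta p$. We allow the same kinds of resources as Ref.~\cite{KB2008}: spectrally flat passive optics, coherent pulses in the reference mode, and detectors that do not resolve the structure of a pulse. Their number is unrestricted, the detectors may count photons, and all settings may depend on earlier counts. Source pulses are processed in blocks of at most $m$, and only classical information passes between blocks. Let $N_m$ be the least number of pulses that suffices. We show that for all $0<q\le1$ and $0<\eps\le1$
\begin{equation}\label{main}
N_m\asymp\frac{1}{q\eps}+\min_{1\le k\le m}\frac{1-q}{q^{k+1}\eps^{1+1/k}},
\end{equation}
where $\asymp$ denotes equality up to positive factors that depend only on $m$. In the presence of any loss, every single-pulse scheme thus costs at least of order $\eps^{-2}$, whereas pairs of pulses give $\eps^{-3/2}$, triples give $\eps^{-4/3}$, and so on. The optimum is reached by a fixed chain of beam splitters, without feed-forward or phase locking. Sections~\ref{sec:cascade}--\ref{sec:pulses} analyze this chain, and Sections~\ref{sec:general} and~\ref{sec:lower} prove the lower bound.

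Interference of a single photon with a coherent pulse was demonstrated by Rarity et al.\ \cite{Rarity2005} and applied to spectral tomography in Ref.~\cite{Wasilewski2007}. Recent treatments \cite{Lam2025,Crum2025} refine the modelling and the choice of correlation functions, but retain a single beam splitter. Collective measurements are known to improve the comparison of lossless states \cite{Chabaud2018,Fanizza2020}. Robbio et al.\ \cite{Robbio2026} certify the mutual indistinguishability of photons with $O(1/\eps)$ samples, assuming no loss and without comparing them to an external mode. Each stage of our chain is a Fock-state filter \cite{Sanaka2006,Bezerra2023}, and sequences of such filters have been proposed for state preparation \cite{Zhang2017}. The idea of cancelling all cross terms in a product of detected fields comes from the NOON-state projection \cite{Steuernagel2003,Sun2005}, which Ou used to quantify temporal distinguishability \cite{Ou2006}. The contributions here are the loss-independent suppression of the reference background, its analysis for arbitrary mixed wave packets, and the two bounds in \Eq{main}.

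\section{Beam splitter cascade}\label{sec:cascade}

Source pulses are independent. Each contains one photon with probability $p$ and is empty otherwise. The photon has a spectral density matrix $\varrho$, and the reference is a coherent state of amplitude $\beta$ in a normalized mode $u(\omega)$, so that
\begin{equation}
T=\langle u|\varrho|u\rangle .
\end{equation}
Uniform loss commutes with passive optics. We may therefore treat the detectors as perfect, with a photon present in each pulse with probability $q=\eta p$ and a reference of mean photon number $\mu=\eta|\beta|^2$. Dark counts are discussed in Section~\ref{sec:pulses}. We write $M=m+1$, and constants implied by $O(\cdot)$ depend only on $m$ unless stated otherwise.

The reference enters as a beam $\hat b_m$ and passes through stages $k=m,m-1,\dots,1$. At stage $k$ it meets the source pulse $\hat a_k$ on a beam splitter of transmission $k/(k+1)$. At every frequency
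\begin{equation}\label{stage}
\hat b_{k-1}=\frac{\sqrt k\,\hat b_k+\hat a_k}{\sqrt{k+1}},\qquad
\hat c_k=\frac{\hat b_k-\sqrt k\,\hat a_k}{\sqrt{k+1}} .
\end{equation}
The beams $\hat c_m,\dots,\hat c_1$ and $\hat c_0=\hat b_0$ are detected, and we record $M$-fold coincidences. For $m=1$ this is the arrangement of Ref.~\cite{KB2008}.

Suppose that $T=1$, so that only operators of the mode $u$ matter. In the product $(\sqrt k\,\hat b_k+\hat a_k)^k(\hat b_k-\sqrt k\,\hat a_k)$ the term linear in $\hat a_k$ has the coefficient $k\cdot k^{(k-1)/2}-k^{(k+1)/2}=0$. Hence
\begin{equation}
\Big(\frac{\hat b_{k-1}}{\sqrt k}\Big)^{k}\hat c_k
\equiv\Big(\frac{\hat b_k}{\sqrt{k+1}}\Big)^{k+1},
\end{equation}
where $\equiv$ means that terms containing the square of a source operator have been dropped. Applying this for $k=1,\dots,m$ in turn gives
\begin{equation}\label{null}
\hat c_0\hat c_1\cdots\hat c_m\equiv\big(\hat b_m/\sqrt M\big)^{M}.
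\end{equation}
The dropped terms annihilate the input, because no source pulse holds two photons. With perfect overlap a coincidence thus requires at least $M$ photons from the reference, regardless of which source photons have been lost.

\section{Coincidence count rate}

For $F\subseteq\{1,\dots,m\}$, let $\Gamma_F$ be the probability of one photon in each detector when exactly the source photons in $F$ are present and the reference holds exactly $r=M-|F|$ photons. By \Eq{null}, $\Gamma_\emptyset=M!/M^M$. For nonempty $F$, the quantity $\Gamma_F$ is the expectation in $\varrho^{\otimes|F|}$ of an operator lying between $0$ and $1$. This operator annihilates $|u\rangle^{\otimes|F|}$, again by \Eq{null}. Therefore
\begin{equation}\label{gammaF}
\Gamma_F\le1-T^{|F|}\le m(1-T),\qquad F\ne\emptyset .
\end{equation}

With number-resolving detectors we accept only events with exactly one count in each detector. Their probability per block is
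\begin{equation}\label{pnr}
R_C=e^{-\mu}\sum_F q^{|F|}(1-q)^{m-|F|}\,\frac{\mu^r}{r!}\,\Gamma_F .
\end{equation}
With binary detectors $R_C$ lies between this value and the mean product of the photon numbers,
\begin{equation}\label{moment}
\langle\hat n_0\cdots\hat n_m\rangle=\sum_F q^{|F|}\,\frac{\mu^r}{r!}\,\Gamma_F .
\end{equation}
To obtain \Eq{moment}, expand $\prod_j\hat c_j(\omega_j)$ according to the set $F$ of source photons it removes. Different sets leave orthogonal states, and the photons in $F$ are present with probability $q^{|F|}$. The remaining $r$ operators contribute a factor $\mu^r$ to the squared norm for a coherent state, in place of $r!$ for an $r$-photon state.

Let $\Gamma=\Gamma_{\{1,\dots,m\}}$. Set $\nu=1$ for binary detectors and $\nu=1-q$ for number-resolving ones. For every $\mu$ we have
\begin{align}
R_C&\ge e^{-\mu}\mu q^m\Gamma &&\text{for all }\varrho,\label{signal}\\
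R_C&\le\nu^m(\mu/M)^M &&\text{for }T=1.\label{background}
\end{align}
For $\mu\le q$, Eqs.~(\ref{gammaF})--(\ref{moment}) also give
\begin{equation}\label{rate}
\frac{R_C}{\mu q^m}=\Gamma+O\Big((1-T)\frac{\mu}{q}\Big)+O\Big(\frac{\mu^m}{q^m}\Big).
\end{equation}

It remains to find $\Gamma$. In the events that define it, exactly one photon travels from each stage to the next. At stage $k$ the two incoming photons are either both transmitted or both reflected. By \Eq{stage}, their spectral state is multiplied by $(\hat S-k)/(k+1)$, where $\hat S$ swaps the two photons. Tracing out the detected photon, we find that an observable $E$ of the outgoing travelling photon corresponds to the observable
\begin{equation}\label{map}
\Phi_k(E)=\frac{k^2E-k(E\varrho+\varrho E)+\Tr(\varrho E)}{(k+1)^2}
\end{equation}
of the incoming one. The map $\Phi_k$ is positive by construction, and
\begin{equation}
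\Gamma=\langle u|E_m|u\rangle,\quad E_k=\Phi_k(E_{k-1}),\quad E_0=1 .
\end{equation}
In particular $E_1=(1-\varrho)/2$. A positive operator is bounded by its trace, so $\Tr[\varrho(1-\varrho)]\ge\varrho(1-\varrho)$ and
\begin{equation}
\begin{split}
\Phi_k(1-\varrho)&\ge\frac{[k^2-(2k-1)\varrho](1-\varrho)}{(k+1)^2}\\
&\ge\Big(\frac{k-1}{k+1}\Big)^2(1-\varrho).
\end{split}
\end{equation}
The product of these factors over $k=2,\dots,m$ telescopes, and for every wave packet
\begin{equation}\label{sound}
\Gamma\ge\frac{2(1-T)}{m^2M^2}.
\end{equation}
Any mismatch, coherent or incoherent, therefore gives a signal of first order in $\mu$, while the background is of order $\mu^{m+1}$.

\section{Interference visibility}

To convert the rate into a value of $T$ we need $\Gamma$ more precisely. Assume $1-T\le1/4$. Let $1-\iota$ be the largest eigenvalue of $\varrho$, and let $1-\chi$ be the squared overlap of its eigenvector with $u$. The other eigenvalues sum to $\iota$. We have $\iota\le1-T$, $\chi\le2(1-T)$ and $1-T=\iota+\chi+O(\iota\chi)$.

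By \Eq{map}, $E_k=f_k(\varrho)$ with polynomials satisfying
\begin{equation}\label{poly}
f_k(y)=\frac{k(k-2y)f_{k-1}(y)+\Tr(\varrho E_{k-1})}{(k+1)^2}.
\end{equation}
We claim that, for $k\ge1$ and $0\le y\le\iota$,
\begin{equation}
\begin{split}
f_k(1-\iota)&=\frac{2\iota}{k(k+1)^2}+O(\iota^2),\\
f_k(y)&=\frac{2}{(k+1)^2}+O(\iota).
\end{split}
\end{equation}
This holds for $f_1(y)=(1-y)/2$. If it holds for $k-1$, then $\Tr(\varrho E_{k-1})=2\iota/[k(k-1)]+O(\iota^2)$, and \Eq{poly} yields it for $k$. It follows that
\begin{equation}\label{gammaexp}
\Gamma=\frac{2}{M^2}\Big(\chi+\frac{\iota}{m}\Big)+O\big((1-T)^2\big).
\end{equation}
For a pure wave packet the induction has no error terms, and $\Gamma=2(1-T)/M^2$ exactly, for all $T$.

Define the visibility $V=1-R_C(T)/R_C(0)$ by comparison with a reference delayed so that $T=0$. For pure wave packets $V\to T$ as $\mu\to0$. At perfect overlap, Eqs.~(\ref{signal}) and (\ref{background}) bound the systematic error by
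\begin{equation}\label{vis}
1-V\le\frac{Me^{\mu}}{2}\Big(\frac{\nu\mu}{Mq}\Big)^{m}.
\end{equation}
For one beam splitter the corresponding quantity is $1-c_f\approx[1/(2q)-1/4]\mu$, where $c_f$ is the correction factor of Ref.~\cite{KB2008}. As an example, take binary detectors, $q=0.5$ and $\mu=0.05$. One beam splitter gives an error of $3.6\%$. By \Eq{vis}, two give less than $0.18\%$ and three less than $0.004\%$.

For mixed wave packets \Eq{gammaexp} gives the impurity $\iota$ a reduced weight. The missing part is supplied by ordinary Hong-Ou-Mandel interference of two source pulses, whose coincidence probability $R_2=q^2(1-\Tr\varrho^2)/2=q^2[\iota+O(\iota^2)]$ has no background. Thus
\begin{equation}\label{estimator}
1-T=\frac{M^2}{2}\,\Gamma+\frac{m-1}{m}\,\frac{R_2}{q^2}+O\big((1-T)^2\big).
\end{equation}

\section{Number of pulses}\label{sec:pulses}

Choose the reference intensity $\mu$, and define $s$, by
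\begin{equation}
\mu=\frac18\min\Big\{1,\frac{q\eps^{1/m}}{\nu}\Big\},\qquad
s=\frac{2e^{-\mu}\mu q^m\eps}{m^2M^2},
\end{equation}
with $\mu=1/8$ if $\nu=0$. Run $B=\lceil2/s\rceil\le3/s$ blocks, and reject the source if any coincidence occurs.

If $T\le1-\eps$, Eqs.~(\ref{signal}) and (\ref{sound}) give $R_C\ge s$, so the source is accepted with probability at most $e^{-2}$. If $T=1$, \Eq{background} gives
\begin{equation}
\frac{R_C}{s}\le\frac{e^{1/8}m^2M^{1-m}}{2\cdot8^m}\le\frac{e^{1/8}}{16},
\end{equation}
so it is rejected with probability at most $BR_C<0.22$. The test consumes
\begin{equation}\label{upper}
mB\le\frac{14\,m^3M^2}{q^m\eps}\max\Big\{1,\frac{\nu}{q\eps^{1/m}}\Big\}
\end{equation}
pulses. Binary detectors thus suffice for the exponent $1+1/m$.

Now take $\nu=1-q$. For $q<1/2$ the second entry of the maximum is the larger one, and for $q\ge1/2$ we have $q^{-m}\le2^{m-1}/q$. Since a cascade of any length $k\le m$ may be used, this proves the upper bound in \Eq{main}. If the length is unrestricted, the choice $m=\lceil\sqrt{\ln(1/\eps)}\rceil$ in \Eq{upper} gives a cost of $\eps^{-1}\exp[O(\sqrt{\ln(1/\eps)})]$ as $\eps\to0$, with a constant depending on $q$.

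The same scaling applies to measuring the mismatch. Suppose that $1-T\le\eps\le1/4$, fix $0<\delta\le1$, and set $\mu=q(\delta\eps)^{1/m}$. Estimate $\Gamma$ by the coincidence frequency divided by $\mu q^m$. By \Eq{rate} the bias is $O(\delta\eps+\eps^{1+1/m})$, and the variance over $B$ blocks is $O(\eps/(B\mu q^m))$. The estimate of $R_2/q^2$ from $B$ pairs has variance at most $\eps/(Bq^2)$. Hence \Eq{estimator} determines $T$ with root-mean-square error $O(\delta\eps+\eps^{1+1/m})$ from $O(\delta^{-2-1/m}q^{-m-1}\eps^{-1-1/m})$ pulses.

Dark counts and multiphoton emission by the source are not cancelled by \Eq{null}. If they affect a block with probability at most $s/30$, they add at most $0.1$ to either error probability, and the test remains valid. At fixed $q<1$ and $m$ the tolerated level is thus of order $\eps^{1+1/m}$. A fixed level of such noise limits the range of $\eps$ over which \Eq{upper} applies.

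\section{General linear-optics measurements}\label{sec:general}

An arbitrary measurement on a block is a sequence of detections $j=1,\dots,J$ with a record of counts $n=(n_1,\dots,n_J)$. Apart from vacuum modes, detector $j$ receives the field
\begin{equation}
\alpha_ju(\omega)+\sum_{k=1}^mU_{jk}\hat a_k(\omega),
\end{equation}
where $\alpha_j$ and $U_{jk}$ may depend on the earlier counts $n_{<j}$. Binary detection, additional loss and dark counts can all be simulated within this class. Additional counts can be ignored, so we may assume that all the source light is eventually detected. Then $U^\dagger U=1$ for every record.

Our bounds will not depend on $J$ or on the settings. By lower semicontinuity of the Hellinger distance they extend to limits such as homodyne detection and continuous feedback. For the same reason we may assume that all $\alpha_j\ne0$.

It is enough to compare photons in the mode $u$ with photons in the mode $\sqrt{1-\eps}\,u+\sqrt\eps\,v$, where $v$ is normalized and orthogonal to $u$. Call the two distributions of records $P_0$ and $P_\eps$.

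To compute them, first feed port $k$ with coherent amplitudes $x_k$ in $u$ and $y_k$ in $v$, and put $\ell_j(x)=\sum_kU_{jk}x_k$. All beams stay coherent whatever is detected. The probability of $n$ is then a product of Poisson factors with means $|\alpha_j+\ell_j(x)|^2+|\ell_j(y)|^2$. Splitting each count into $r_j$ photons in $v$ and $n_j-r_j$ in $u$, we can write this probability as
\begin{equation}\label{povm}
e^{-|x|^2-|y|^2}\sum_{r\le n}\Big|A_{n-r}(x)\prod_j\frac{\ell_j(y)^{r_j}}{\sqrt{r_j!}}\Big|^2,
\end{equation}
where
\begin{equation}
A_{n'}(x)=\prod_je^{-|\alpha_j|^2/2-\alpha_j^*\ell_j(x)}\,
\frac{[\alpha_j+\ell_j(x)]^{n'_j}}{\sqrt{n'_j!}}
\end{equation}
and the settings are always those of the record $n$. An operator is determined by its coherent-state expectation values. The measurement operator for $n$ is therefore a sum of rank-one terms labelled by $r$. Their amplitudes on Fock states with at most one photon per mode are the Taylor coefficients of the functions inside the modulus in \Eq{povm}.

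For a power series $f(x)$, let $f_F$ be the coefficient of $\prod_{k\in F}x_k$, and define
\begin{equation}
|f|_d^2=\sum_{|F|=d}|f_F|^2,\qquad\|f\|^2=\sum_{d=0}^m|f|_d^2 .
\end{equation}
Let $e_j$ denote one count in detector $j$. Put $\phi_j=A_{n-e_j}$ if $n_j\ge1$ and $\phi_j=0$ otherwise, so that
\begin{equation}\label{click}
\sqrt{n_j}\,A_n=(\alpha_j+\ell_j)\phi_j .
\end{equation}
With $w_d=q^d(1-q)^{m-d}$, the terms $r=0$ and $r=e_j$ give
\begin{align}
P_0(n)&=\sum_{d\ge0}w_d|A_n|_d^2,\label{P0}\\
P_\eps(n)&=\sum_{d\ge0}w_d(1-\eps)^d|A_n|_d^2+Z(n)\nonumber\\
&\quad+\eps\sum_{d\ge1}w_d(1-\eps)^{d-1}\sum_j|\ell_j\phi_j|_d^2 .\label{Peps}
\end{align}
Here $Z\ge0$ collects the events with two or more photons in $v$, so $\sum_nZ(n)\le m^2q^2\eps^2/2$.

We first examine the one-photon part. Let $Q(n)=|A_n(0)|^2$ be the distribution for empty source pulses. Under $Q$, the count $n_j$ is conditionally Poissonian with mean $\lambda_j=|\alpha_j|^2$. Differentiating $A_n$ and using \Eq{click}, we find that the $d=1$ part of $P_\eps-P_0$ is
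\begin{equation}
\Delta_1=-\eps w_1Q\sum_{k=1}^m\big(|X_k|^2-Y_k\big),
\end{equation}
where
\begin{equation}
X_k=\sum_j\frac{U_{jk}}{\alpha_j}(n_j-\lambda_j),\quad
Y_k=\sum_j\frac{|U_{jk}|^2}{\lambda_j}\,n_j .
\end{equation}
Fix $k$, let $\sigma_j=|U_{jk}|^2$, and let $X^{(j)}$ be the sum of the first $j$ terms of $X_k$. Detection $j$ changes $|X_k|^2-Y_k$ by
\begin{equation*}
2\operatorname{Re}\Big(\frac{X^{(j-1)*}U_{jk}}{\alpha_j}\Big)(n_j-\lambda_j)
+\frac{\sigma_j}{\lambda_j}\big[(n_j-\lambda_j)^2-n_j\big].
\end{equation*}
Given $n_{<j}$, the two functions of $n_j$ appearing here have zero mean, are uncorrelated, and have variances $\lambda_j$ and $2\lambda_j^2$. Hence
\begin{equation}\label{increments}
\E_Q\big(|X_k|^2-Y_k\big)^2\le\E_Q\sum_j\big(4\sigma_j|X^{(j-1)}|^2+2\sigma_j^2\big).
\end{equation}
The increment $|X^{(i)}|^2-|X^{(i-1)}|^2$ has conditional mean $\sigma_i$. Moreover, $\sum_{j>i}\sigma_j=1-\sum_{j\le i}\sigma_j$ is determined by $n_{<i}$. Summation by parts turns the right-hand side of \Eq{increments} into the mean of $4\sum_{i<j}\sigma_i\sigma_j+2\sum_j\sigma_j^2=2$. Since $P_0\ge w_0Q$, we obtain for $q<1$
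\begin{equation}\label{one}
\sum_n\frac{\Delta_1^2}{P_0}\le\frac{2m^2w_1^2\eps^2}{w_0}\le\frac{2m^2q^2\eps^2}{1-q}.
\end{equation}

For $m=1$ the distribution is linear in $T$ and never smaller than $(1-q)Q$. The same calculation then bounds the Fisher information on $T$ of every single-pulse measurement, at every overlap:
\begin{equation}\label{fisher}
I\le\frac{2q^2}{1-q}.
\end{equation}
The constant cannot be lowered. For a balanced beam splitter with number-resolving detectors the ratios $U_{j1}/\alpha_j$ can be taken real, \Eq{increments} is an equality, and $I/q^2\to2$ as $q\to0$.

\section{Optimality of the cascade}\label{sec:lower}

We now bound the squared Hellinger distance for one block,
\begin{equation}
H^2=\sum_n\big(\sqrt{P_\eps(n)}-\sqrt{P_0(n)}\big)^2 .
\end{equation}
The sum $\sum_nw_d|A_n|_d^2=\binom md w_d$ is the probability that $d$ photons are present. By Eqs.~(\ref{P0}) and (\ref{Peps}), $P_0-P_\eps\le\eps\sum_dd\,w_d|A_n|_d^2$, and so
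\begin{equation}\label{easy}
H^2\le\sum_n|P_\eps-P_0|\le2mq\eps .
\end{equation}
This will account for the first term of \Eq{main}. For the second we assume $q<1$ and put $\kappa=q/(1-q)$.

Define
\begin{equation}
t_j^2=m\sum_k|U_{jk}|^2,\quad z_j=\frac{t_j}{|\alpha_j|},\quad\theta_j=\min\{1,z_j^2\},
\end{equation}
and let $K=\sum_j\theta_jn_j$. On every record $\sum_jt_j^2=m^2$. The Cauchy-Schwarz inequality applied to $(\ell_jf)_F=\sum_{k\in F}U_{jk}f_{F\setminus k}$ gives
\begin{equation}\label{raise}
|\ell_jf|_d\le t_j|f|_{d-1},\qquad\|\ell_jf\|\le t_j\|f\|,
\end{equation}
with $|f|_{-1}=0$. We will need the estimate
\begin{equation}\label{sum}
\Sigma=\sum_n(1+K)\sum_jt_j^2\|\phi_j\|^2\le2^mm^2(2+8m^2).
\end{equation}

To prove it, note that $2^{-m}\|A_n\|^2$ is the distribution (\ref{P0}) at $q=1/2$. Denote its expectation by $\E$. Similarly, $2^{-m}\|\phi_j\|^2$ as a function of $n-e_j$ is the corresponding distribution for a modified measurement, in which the controller adds one to the reading of detector $j$ before choosing later settings. The modification does not change the distribution of $n_{<j}$. Take squared norms in \Eq{click}, use \Eq{raise}, and sum over the counts from $j$ onwards. This gives
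\begin{equation}
\theta_j\,\E(n_j\,|\,n_{<j})\le\theta_j(|\alpha_j|+t_j)^2\le4t_j^2 .
\end{equation}
Thus the part of $K$ accumulated from any step onwards has conditional mean at most $4m^2$. This holds for every measurement, including the modified ones.

In the $j$th term of $\Sigma$, split $K$ into three parts: the contribution of $n_{<j}$, the added count, which contributes at most one, and the counts of the modified measurement from step $j$ onwards. Both $t_j$ and the first part depend only on $n_{<j}$. Therefore
\begin{equation*}
\Sigma\le2^m\,\E\sum_jt_j^2(2+4m^2+K)\le2^mm^2(2+8m^2),
\end{equation*}
which is \Eq{sum}.

For a given record let $h(y)=y^2/(P_0+y)$. This function is increasing on $y\ge0$ and satisfies
\begin{gather}
(\sqrt{P_\eps}-\sqrt{P_0})^2\le2h(|P_\eps-P_0|),\\
h(y_1+\dots+y_L)\le L\,[h(y_1)+\dots+h(y_L)],\\
h(y)\le y^{1+a}/P_0^{a}\qquad(0\le a\le1).\label{hpower}
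\end{gather}
We may therefore bound $|P_\eps-P_0|$ by a sum of $O(1)$ pieces and estimate $\sum_nh$ separately for each.

Three kinds of pieces are immediate. The piece $|\Delta_1|$ is covered by \Eq{one}. The piece $Z$ contributes $O(q^2\eps^2)$ by \Eq{hpower} with $a=0$. For $d\ge2$, the piece $d\eps w_d|A_n|_d^2$ is at most $d\eps P_0$, so with $a=1$ it contributes at most $d^2\eps^2\binom mdw_d=O(q^2\eps^2)$. What remains, for each $d\ge2$, is
\begin{equation}
\eps\sum_jw_dg_j^2,\qquad g_j=|\ell_j\phi_j|_d,
\end{equation}
where indices with $g_j=0$ can be omitted.

The quantity $g_j$ is the amplitude for a mismatched photon to cause a count in detector $j$. It stands out only if the corresponding amplitudes for matched photons interfere destructively, and we now limit the depth of that interference. Let $\gamma_i=\sqrt{n_j}\,|A_n|_i$, so that $w_i\gamma_i^2\le n_jP_0$. Equations~(\ref{click}) and (\ref{raise}) give $|\alpha_j||\phi_j|_i\le\gamma_i+t_j|\phi_j|_{i-1}$. Iterating down to the vacuum term $i=0$, we find
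\begin{equation}\label{chain}
g_j\le t_j|\phi_j|_{d-1}\le\sum_{k=1}^dz_j^k\gamma_{d-k}.
\end{equation}
Equation~(\ref{click}) also gives
\begin{equation}\label{top}
g_j\le\gamma_d+|\alpha_j||\phi_j|_d .
\end{equation}
For each record, sort the indices $j$ into classes $0,\dots,d$. Class $0$ consists of those with $z_j>1$ and $g_j\le2\gamma_d$. Every other index is assigned to one class $k\ge1$ for which the $k$th term in \Eq{chain} is largest. Let $W_k$ be the sum of $w_dg_j^2$ over class $k$.

In class $0$ we have $w_dg_j^2\le4\theta_jn_jP_0$, so $W_0\le4KP_0$. Since also $g_j\le t_j\|\phi_j\|$, \Eq{hpower} with $a=1$ yields
\begin{equation}\label{class0}
\sum_nh(\eps W_0)\le4\eps^2\sum_nKW_0\le4\eps^2w_d\Sigma .
\end{equation}

In class $k\ge1$ we have $g_j\le d\,z_j^k\gamma_{d-k}$ and $w_d/w_{d-k}=\kappa^k$. Hence $w_dg_j^2\le d^2(\kappa z_j^2)^kn_jP_0$, which implies
\begin{equation}\label{ratio}
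\Big(\frac{w_dg_j^2}{\theta_jn_jP_0}\Big)^{1/k}\le d^2\kappa\max\{1,z_j^2\}.
\end{equation}
The ratio can be large only where the reference is weak, and there the amplitude $g_j$ is small. Indeed, if $z_j>1$ then $g_j>2\gamma_d$, and \Eq{top} gives $g_j\le2|\alpha_j||\phi_j|_d$. If $z_j\le1$ we use $g_j\le t_j\|\phi_j\|$. In both cases
\begin{equation}\label{small}
g_j^2\max\{1,z_j^2\}\le4t_j^2\|\phi_j\|^2 .
\end{equation}
H\"older's inequality with weights $\theta_jn_j$, followed by Eqs.~(\ref{ratio}) and (\ref{small}), gives
\begin{equation}
\begin{split}
\frac{W_k^{1+1/k}}{P_0^{1/k}}
&\le K^{1/k}\sum_{j\in\text{class }k}w_dg_j^2\Big(\frac{w_dg_j^2}{\theta_jn_jP_0}\Big)^{1/k}\\
&\le4d^2\kappa w_d(1+K)\sum_jt_j^2\|\phi_j\|^2 .
\end{split}
\end{equation}
Using \Eq{hpower} with $a=1/k$, and $\eps^{1/k}\le\eps^{1/d}$, we arrive at
\begin{equation}\label{classk}
\sum_nh(\eps W_k)\le4d^2\kappa w_d\,\eps^{1+1/d}\,\Sigma .
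\end{equation}

Now $\Sigma=O(1)$, $\kappa w_d\le q^{d+1}/(1-q)$, and $w_d\le q^2$ for $d\ge2$. Collecting all the pieces,
\begin{equation}\label{hard}
H^2=O\Big(\frac{1}{1-q}\max_{1\le d\le m}q^{d+1}\eps^{1+1/d}\Big).
\end{equation}

Let $H_*^2$ be the supremum of $H^2$ over all measurements on one block. Smaller blocks are included, since pulses can be ignored. A protocol with $N$ pulses uses at most $N$ blocks. Conditionally on earlier records and on any random choices, each block has affinity $\sum_n\sqrt{P_0P_\eps}\ge1-H_*^2/2$. Summing over the blocks from last to first shows that the affinity $\mathcal A$ of the complete records is at least $1-NH_*^2/2$.

Error probabilities of at most $1/3$ require a total variation distance of at least $1/3$, and this distance is at most $\sqrt{1-\mathcal A^2}$ \cite{Tsybakov2009}. Hence $\mathcal A\le\sqrt{8/9}$, and
\begin{equation}
N_m\ge\frac{1}{9H_*^2}.
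\end{equation}
Together with Eqs.~(\ref{easy}) and (\ref{hard}), this proves the lower bound in \Eq{main}.

\section{Conclusions}

With a lossy source, no measurement of the kind considered here on individual pulses can avoid a cost of order $\eps^{-2}$. Letting the reference meet $m$ pulses in succession moves its background to order $\mu^{m+1}$ and reduces the cost to $\eps^{-1-1/m}$. Feed-forward and larger networks cannot improve this exponent. Up to constants, \Eq{main} shows that a single beam splitter is optimal for $\eps\ge q^2$, and that stage $k+1$ becomes useful for $\eps<q^{k(k+1)}$. We have not optimized the constants, which will move these thresholds in practice, so the method is aimed at efficient, low-noise sources that are already well matched. The lower bound does not apply to mode-selective devices or to nonclassical references.

\end{document}
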